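# A short proof of the structure theorem for quantum supermatrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phùng Hồ Hải proved that a quantum supermatrix, attached to the Hecke sum of an even and an odd Hecke operator, is invertible exactly when its diagonal blocks are. He also proved that its Berezinian is multiplicative and is given by the two classical formulas. We give a short proof in the same generality. One nilpotence lemma yields both directions of the invertibility criterion and the equality of the two formulas.

## 1. Introduction

A supermatrix $Z=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$ over a supercommutative ring is invertible if and only if $A$ and $D$ are, because its odd entries generate a nilpotent ideal. Its Berezinian $\det A\,\det(D-CA^{-1}B)^{-1}$ is multiplicative [Be].

**Known results.** Manin [Ma] defined the quantum Berezinian by a Koszul complex. Gurevich [Gu] developed the purely even theory. Lyubashenko and Sudbery [LS] computed the Koszul cohomology of a Hecke sum. Hai then proved the quantum form of the classical theorem [H, Theorem 5.7].

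The later accounts I know concern the standard deformation:

- Fioresi [Fi] takes the localization at $\det A$ and $\det D$ as the definition of $GL_q(m|n)$.
- Zhang and Zhang [ZZ] compare the definitions, quoting Hai's calculation of the inverse.
- Jing, Liu and Zhang [JLZ] obtain Schur complement formulas for $q$-super Manin matrices from Manin's theorem and quasideterminants.

For general Hecke sums I know of no proof other than Hai's.

**What is new.** The theorem is Hai's. The new proof rests on two observations.

1. One block of the defining relation shows that the odd entries still generate a nilpotent ideal *after the inverse matrices are adjoined*. This proves both implications at once, without determinants, Koszul complexes or Hopf algebras.
2. In characteristic zero, a group-like element congruent to $1$ modulo a nilpotent ideal equals $1$. So the two Berezinian formulas need only be compared when $B=C=0$.

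| Claim | Proof in [H] | Proof here |
|---|---|---|
| $Z$ invertible $\Rightarrow A,D$ invertible | Koszul cohomology, quantum-trace formulas for determinants, Cramer's rule (5.3–5.6) | Lemma 1 |
| The converse | Reordering products of $CA^{-1}BD^{-1}$ and $R$-matrices with a table of block relations (4.6, 4.7, 5.1) | Lemma 1 |
| The determinants commute | Multi-index computation (5.4, 5.5) | One identity evaluated on one vector |
| The second formula | Square of the antipode and explicit determinants (4.1, 4.2, 5.4) | Observation 2 |

Some ingredients are borrowed, and they are proved again here. The first paragraph of the proof of Lemma 1 is the argument of [H, Lemma 5.1]. The identities (4), and the reading of the Berezinian as a matrix coefficient, also occur in [H]. Lemma 2 is a case of a theorem of [LS].

Sections 3–5 prove the theorem, and Section 6 derives Hai's presentations of the coordinate ring. The appendix is not needed for these results. It treats the multiparameter operators that are not of this Hecke-sum form, for which [H] proves one implication and only announces the other.

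## 2. Setting and statement

The field $\Bbbk$ has characteristic zero, and $q\in\Bbbk^\times$ is either $1$ or not a root of unity.

For a linear map $F(x_i\otimes x_j)=\sum F^{kl}_{ij}\,x_k\otimes x_l$, let $F^\sharp$ be the matrix with entry $F^{kl}_{ij}$ in row $(k,i)$ and column $(l,j)$. Call $F$ *closed* if $F^\sharp$ is invertible. A *Hecke operator* on a finite-dimensional superspace $V$ is a closed, parity-preserving $R\in\operatorname{End}(V\otimes V)$ with
$$R_1R_2R_1=R_2R_1R_2,\qquad (R+1)(R-q)=0.$$
Put
$$\bar R=q-1-R=-qR^{-1},\qquad \Lambda=T(V)/(\operatorname{Im}(R+1)),\qquad \Sigma^l=\{v\in V^{\otimes l}: R_iv=qv\ \text{for all } i\}.$$
The operator $R$ is *even of rank $r$* if $\Lambda^r\ne0=\Lambda^{r+1}$. It is *odd of rank $s$* if $\bar R$ is even of rank $s$.

**Hecke sums.** Let $V_0,V_1$ be the two homogeneous components of $V$. Let $R_e$ on $V_0$ be even of rank $r$, and let $R_o$ on $V_1$ be odd of rank $s$. Let $P:V_0\otimes V_1\to V_1\otimes V_0$ be invertible and closed, with
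$$P_1P_2(R_e)_1=(R_e)_2P_1P_2,\qquad P_2P_1(R_o)_2=(R_o)_1P_2P_1. \tag{1}$$
The *Hecke sum* $R$ acts as $R_e$ on $V_0\otimes V_0$ and as $R_o$ on $V_1\otimes V_1$. On $(V_0\otimes V_1)\oplus(V_1\otimes V_0)$ it acts as
$$\begin{pmatrix}0&qP^{-1}\\ P&q-1\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}q-1&qP^{-1}\\ P&0\end{pmatrix};$$
we allow either convention. It is again a Hecke operator [Gu, MM, LS], and it preserves the number of tensor factors from $V_1$.

**Quantum matrices.** Let $K$ be any superalgebra. A matrix over $K$ is an even element $M\in\operatorname{Hom}(U,U')\otimes K$, viewed as a map of right $K$-modules. Write $M_i$ for $M$ acting on the $i$-th tensor factor, with the Koszul sign rule, and put $M^{[n]}=M_1\cdots M_n$. No sign arises when $M$ acts on the last factor.

A *quantum matrix* for $R$ is a matrix $Z$ on $V$ with
$$RZ_1Z_2=Z_1Z_2R. \tag{2}$$
Written in entries, this is the signed relation of [H]. It implies that $Z^{[n]}$ commutes with every $R_i$.

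**The Koszul complex.** Put $\mathbf K^{k,l}=\operatorname{Hom}(\Sigma^l,\Lambda^k)$. The tensor product of maps induces a product $*$ on $\mathbf K=\bigoplus\mathbf K^{k,l}$. As a superalgebra, $\mathbf K=\Lambda\otimes\Sigma^*$, where $\Sigma^*=T(V^*)/(\operatorname{Im}(R^*-q))$. The element $\tau=\mathrm{id}_V\in\mathbf K^{1,1}$ has square zero, and the differential is $\partial f=f*\tau$.

**Standard facts.** We use three facts, none of which concerns the block structure of supermatrices.

- **(F1)** The inverse of a Hecke operator is closed [LS, §0.3]. Hence $\bar R$ is a Hecke operator.
- **(F2)** The Hecke algebra of $S_n$ is semisimple. Its simple modules are labelled by Young diagrams and obey the usual branching rule [Mt].
- **(F3)** Let $R$ be even of rank $r$. The tensors in $V^{\otimes r}$ on which every $R_i$ acts by $-1$ form a line $\Bbbk e\cong\Lambda^r$. The cohomology of $\mathbf K$ is $\Bbbk e=\mathbf K^{r,0}$. A quantum matrix $M$ is invertible if and only if $\det M$ is, where $M^{[r]}e=e\det M$. See [Gu], and [Sk] for a survey.

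For an odd operator, $\det$ is defined using $\bar R$. In a Hecke sum, $e\in V_0^{\otimes r}$ denotes the tensor of (F3) for $R_e$, and $o\in V_1^{\otimes s}$ the one for $\bar R_o$. The subscripts $0$ and $1$ on $\Lambda,\Sigma,\mathbf K$ refer to $R_e$ and $R_o$. Thus $\Sigma_1^s=\Bbbk o$ and $\Sigma_1^{s+1}=0$. By (2), the diagonal blocks of a quantum matrix for $R$ are quantum matrices for $R_e$ and $R_o$.

**Theorem.** *Let $R$ be a Hecke sum and $Z=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$ a quantum matrix for $R$ over $K$.*

**(a)** *$Z$ is invertible if and only if $A$ and $D$ are.*

*Assume this holds, and put $G=A-BD^{-1}C$ and $H=D-CA^{-1}B$.*

**(b)** *$G$ and $H$ are invertible quantum matrices for $R_e$ and $R_o$. Moreover $\det A$ commutes with $\det H$, and $\det D$ commutes with $\det G$.*

**(c)** *The Koszul cohomology in bidegree $(r,s)$ is a line, on which $Z$ acts by*
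$$\operatorname{Ber}Z=\det A\,(\det H)^{-1}=(\det D)^{-1}\det G.$$

**(d)** *If $Z'$ is an invertible quantum matrix whose entries supercommute with those of $Z$, then $ZZ'$ is a quantum matrix and $\operatorname{Ber}(ZZ')=\operatorname{Ber}Z\operatorname{Ber}Z'$.*

**Symmetry.** The operator $\bar R$ has the same quantum matrices as $R$, and it is a Hecke sum with the roles of $V_0$ and $V_1$ exchanged. We never use which of $V_0,V_1$ is the odd component of $V$. So every statement has a twin under $A\leftrightarrow D$, $B\leftrightarrow C$, $G\leftrightarrow H$.

## 3. Invertibility

Put $Z^\circ=\operatorname{diag}(A,D)$.

**Lemma 1.** *Let $Y$ be either $Z$ or $Z^\circ$, and suppose that $Y$ is invertible. Let $K'$ be the subalgebra generated by the entries of $Z$ and $Y^{-1}$. Then the entries of $B$ and $C$ generate a nilpotent ideal $J$ of $K'$.*

*Proof.* Let $\mathcal B$ be the span of the entries of $B$, and let $n=rs+1$. The block $B^{[n]}:V_1^{\otimes n}\to V_0^{\otimes n}\otimes K$ of $Z^{[n]}$ is a map of Hecke modules. Since $\Lambda_0^{r+1}=0$, the branching rule shows that every Young diagram occurring in the target has at most $r$ rows. Since $\Sigma_1^{s+1}=0$, every diagram in the source has at most $s$ columns. No diagram with $n$ boxes satisfies both conditions, so $B^{[n]}=0$. Up to sign, the entries of $B^{[n]}$ are all products of $n$ entries of $B$. Hence $\mathcal B^n=0$.

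We next show that $\mathcal BK'\subseteq K'\mathcal B$. One of $R,\bar R$, call it $F$, maps $V\otimes V_1$ onto $V_1\otimes V$. Let $F'$ be this restriction, and let $F'':V\otimes V_0\to V_0\otimes V$ be the induced isomorphism of the quotients. Restrict $FZ_1Z_2=Z_1Z_2F$ to $V\otimes V_1$ and project to $V_0\otimes V$. The result is
$$F''Z_1B_2=B_1Z_2F'. \tag{3}$$
Thus $bz\in K'\mathcal B$ for all entries $b$ of $B$ and $z$ of $Z$.

Both $F'$ and $F''$ respect the decomposition $V_0\oplus V_1$ of the factor $V$. So (3) holds for each block of $Z$ separately, and hence with $Y$ in place of $Z$. Rearranging gives
$$B_2(F')^{-1}Y_2^{-1}=Y_1^{-1}(F'')^{-1}B_1.$$
With $Y^{-1}=(y^j_c)$, this says that
$$\sum_{l,j}\big((F')^{-1}\big)^{kl}_{ij}\,b^a_l\,y^j_c\in K'\mathcal B\qquad\text{for all }k,i,a,c.$$
The matrix $(F^{-1})^\sharp$ is invertible by (F1), and it is block triangular with respect to the parities of $i$ and $l$. The coefficient matrix of our linear system is one of its diagonal blocks, so it is invertible too. Therefore every $b^a_ly^j_c$ lies in $K'\mathcal B$.

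This proves $\mathcal BK'\subseteq K'\mathcal B$. So $K'\mathcal B$ is a two-sided ideal, and $(K'\mathcal B)^n\subseteq K'\mathcal B^n=0$. By symmetry the entries of $C$ also generate a nilpotent ideal. The sum of these two ideals is $J$. ∎

**Proof of (a).** Suppose that one of $Z,Z^\circ$ is invertible. Call it $Y$, and call the other $Y'$. The matrix $Y^{-1}(Y'-Y)$ has entries in $J$, so it is nilpotent. Hence $Y'=Y\big(1+Y^{-1}(Y'-Y)\big)$ is invertible. ∎

## 4. The Schur complements

**Proof of (b).** Let $T=Z^{-1}$, and let $W$ be its lower right block. By (2),
$$RT_2T_1=T_2T_1R,\qquad Z_2RT_2=T_1RZ_1.$$
Take the block $V_1\otimes V_1\to V_1\otimes V_1$ of the first identity and the block $V_0\otimes V_1\to V_1\otimes V_0$ of the second. Since $R$ preserves the number of factors from $V_1$, each side contributes a single term:
$$R_oW_2W_1=W_2W_1R_o,\qquad A_2PW_2=W_1PA_1. \tag{4}$$
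As $A$ and $Z$ are invertible, block elimination shows that $H$ is invertible with inverse $W$. So (4) says that $H$ is a quantum matrix and that $PA_1H_2=H_1A_2P$.

Let $\hat P:V_0^{\otimes r}\otimes V_1^{\otimes s}\to V_1^{\otimes s}\otimes V_0^{\otimes r}$ be the product of $rs$ copies of $P$ that exchanges the two groups of factors. Then
$$\hat P\,A_1\cdots A_rH_{r+1}\cdots H_{r+s}=H_1\cdots H_sA_{s+1}\cdots A_{s+r}\,\hat P.$$
By (1), $\hat P(e\otimes o)$ satisfies the eigenvector equations that characterize $o\otimes e$, so it is a nonzero multiple of $o\otimes e$. Evaluating the identity on $e\otimes o$ gives $\det A\det H=\det H\det A$. The statements about $G$ follow by symmetry. ∎

## 5. The Berezinian

Let $o^*\in(\Sigma_1^s)^*$ be dual to $o$, and put $\omega=e*o^*\in\mathbf K^{r,s}$. For $f\in\mathbf K^{r,s}$, define the scalar $\varphi(f)$ so that $\varphi(f)e$ is the component of $f(o)$ in $\Lambda_0^r$.

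**Lemma 2.** *The cohomology of $\mathbf K$ in bidegree $(r,s)$ has basis $[\omega]$, and $[f]=\varphi(f)[\omega]$ for every cocycle $f$.*

*Proof.* Write $\tau=\tau'+\tau''$ with $\tau'=\mathrm{id}_{V_0}$ and $\tau''=\mathrm{id}_{V_1}$. We have $\omega*\tau'=0$ because $\Lambda_0^{r+1}=0$, and $\omega*\tau''=0$ because $\Sigma_1^{s+1}=0$. So $\omega$ is a cocycle, and $\varphi(\omega)=1$. Also $\varphi\partial=0$, because $(f*\tau)(o)\in\Lambda V_1$. It remains to show that $[\omega]$ spans.

The relations of $\Lambda$ are those of $\Lambda_0$, those of $\Lambda_1$, and a rule, given by a multiple of $P$, that moves letters of $V_1$ to the left. By (1), moving a letter across a relation of $\Lambda_0$ or $\Lambda_1$ again gives such a relation. Hence $\Lambda$ is the twisted tensor product $\Lambda_1\otimes\Lambda_0$. The same argument applies to $\Sigma^*$. So multiplication is a bijection
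$$\mathbf K_1\otimes\mathbf K_0\longrightarrow\mathbf K. \tag{5}$$
By (F3), the cohomology of $f\mapsto f*\tau'$ on $\mathbf K$ is therefore $\mathbf K_1*e$. In bidegree $(r,s)$ this is $\Bbbk\omega$.

Grade $\mathbf K$ by *weight*, the number of letters from $V_1$ or $V_1^*$. Then $\tau'$ has weight $0$ and $\tau''$ has weight $2$. Let $f\in\mathbf K^{r,s}$ be a cocycle. Its lowest-weight component is killed by $*\,\tau'$, so it equals $t\omega+f'*\tau'$, with $t\in\Bbbk$ and both terms of that weight. The cocycle $f-t\omega-\partial f'$ involves only higher weights. Weights in $\mathbf K^{r,s}$ are at most $r+s$, so repeating this step ends in $0$. ∎

**The first formula in (c).** An invertible quantum matrix acts on $f\in\mathbf K^{k,l}$ by
$$\rho(Z)f=Z^{[k]}f\,(Z^{[l]})^{-1}\in\mathbf K^{k,l}\otimes K.$$
This is the usual coaction on the Koszul complex. Extend it right $K$-linearly. It commutes with $\partial$, because $Z_{k+1}(f\otimes1)Z_{l+1}^{-1}=f\otimes1$.

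By definition, $\rho(Z)[\omega]=[\omega]\operatorname{Ber}Z$. By Lemma 2, $e\operatorname{Ber}Z$ is the $\Lambda_0^r$-component of $Z^{[r]}\omega\,(Z^{[s]})^{-1}o$. The map $\omega$ sees only the $V_1^{\otimes s}$-component of $(Z^{[s]})^{-1}o$, which is $W_s\cdots W_1o$. Hence
$$\operatorname{Ber}Z=\det A\cdot\delta,\qquad\text{where } W_s\cdots W_1\,o=o\,\delta. \tag{6}$$
Since $W_s\cdots W_1=(H^{[s]})^{-1}$, we have $\delta=(\det H)^{-1}$.

**Proof of (d).** The matrices $Z_i$ and $Z'_j$ commute for $i\ne j$, so $(ZZ')^{[n]}=Z^{[n]}Z'^{[n]}$. Thus $ZZ'$ is a quantum matrix. The coefficients of $\rho(Z')f$ supercommute with the entries of $Z^{\pm1}$, so $\rho(ZZ')=\rho(Z)\rho(Z')$. Apply this to $[\omega]$. ∎

**The second formula in (c).** It suffices to treat the generic case. Let $E$ be the superalgebra generated by the entries of $Z$ subject to (2), and let $\mathcal O$ be obtained by adjoining the entries of $Z^{-1}$. This is the coordinate ring of the quantum supergroup. It is a super bialgebra, with $\Delta Z=(Z\otimes1)(1\otimes Z)$ and $\varepsilon(Z)=1$.

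By (d) and its twin, both $\det A(\det H)^{-1}$ and $\det D(\det G)^{-1}$ are group-like. So is their product
$$g=\det A\,(\det H)^{-1}\det D\,(\det G)^{-1}.$$
Modulo the ideal $J$ of Lemma 1 we have $H\equiv D$ and $G\equiv A$, so $g\equiv1$. Thus $(g-1)^n=0$ for some $n$.

Distinct group-like elements are linearly independent, so two powers of $g$ coincide, and $g^k=1$ for some $k\ge1$. In characteristic zero, $(t-1)^n$ and $t^k-1$ have greatest common divisor $t-1$. Hence $g=1$. With (b), this gives
$$\operatorname{Ber}Z=\det G\,(\det D)^{-1}=(\det D)^{-1}\det G.$$
The Theorem is proved. ∎

## 6. Presentations of the coordinate ring

One of Hai's presentations uses $\det H$ when only $A$ is known to be invertible. The next lemma justifies this. It is [H, Lemma 4.4], with a proof that needs no block relations.

**Lemma 3.** *If $A$ is invertible, then $H$ is a quantum matrix for $R_o$.*

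*Proof.* Let $\iota:V_1\to V$ and $\pi:V\to V_1$ be the inclusion and the projection. Put $L=(-CA^{-1}\ \ 1)$ and $N=\binom{-A^{-1}B}{1}$, so that $LZ=H\pi$ and $ZN=\iota H$. Multiply (2) by $L_1$ on the left and by $N_2$ on the right. We get two expressions for one matrix $M:V\otimes V_1\to V_1\otimes V$:
$$M=\Phi Z_1H_2=H_1Z_2\Psi,\qquad \Phi=L_1R\iota_2=\begin{pmatrix}P&0\\ \bullet&R_o\end{pmatrix},\qquad\Psi=\pi_1RN_2=\begin{pmatrix}P&\bullet\\ 0&R_o\end{pmatrix}.$$
Here the blocks refer to the factor $V$, and $\bullet$ marks a block whose value is irrelevant. Put
$$\lambda=R_oL_1\Phi^{-1}=(\bullet\ \ 1),\qquad \mu=\Psi^{-1}N_2R_o=\binom{\bullet}{1}.$$
Then $\lambda M=(0\ \ R_oH_1H_2)$ and $M\mu=\binom{0}{H_1H_2R_o}$. Hence $R_oH_1H_2=\lambda M\mu=H_1H_2R_o$. ∎

**Corollary** ([H, Theorem 4.8 and §5]). *The algebra $\mathcal O$ is obtained from $E$ by inverting $\det A$ and $\det D$. It is also obtained by inverting $\det A$ and then $\det H$.*

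*Proof.* When $A$ is invertible, $Z$ is invertible if and only if $H$ is. So by (a), Lemma 3 and (F3), the three algebras have the same universal property. ∎

## Appendix. The remaining multiparameter operators

The multiparameter operators of [H, §2] have the following form. Take a homogeneous basis $(x_i)$ and a total order $\prec$ on the indices. On $x_i\otimes x_i$ the operator $R$ acts by $q$ if $x_i\in V_0$, and by $-1$ if $x_i\in V_1$. For $i\prec j$,
$$R(x_i\otimes x_j)=c_{ij}\,x_j\otimes x_i,\qquad R(x_j\otimes x_i)=c_{ji}\,x_i\otimes x_j+(q-1)\,x_j\otimes x_i,$$
where $c_{ij}c_{ji}=q$. If $q\ne1$ and the order interleaves the two parities, then $R$ is not a Hecke sum of $R_e$ and $R_o$, and (3) is not available.

**Proposition.** *The Theorem and the Corollary hold for all these operators.*

*Proof.* The operator $R$ still preserves the number of factors from $V_1$. Its block $P$ is invertible and satisfies (1), and the factorization (5) holds in both orders. So the arguments of Sections 4–6 apply, and only (a) and the second formula need new proofs.

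**The forward implication and the second formula.** Here we follow Hai's argument [H, §4], which is short in this case. The algebra $\mathcal O$ is a Hopf superalgebra, with $S(Z)=Z^{-1}$ and $S^2(z^i_j)=\gamma_i\gamma_j^{-1}z^i_j$ for certain scalars $\gamma_i$ (see [Ma, LS]; this is recalled in [H, §3.1]).

Identities (4) and (6) did not use (a). The second identity in (4) reads $c_{jk}\,a^i_jw^k_l=c_{il}\,w^k_la^i_j$. Every monomial of $\det A$, $\det D$ or $\delta$ uses each index of its block once as a row and once as a column. So the scalars cancel, $\det A$ commutes with $\delta$, and $S^2$ fixes $\det D$.

The product $\det A\cdot\delta$ is group-like, hence invertible. Therefore $\det A$ and $A$ are invertible, and by symmetry so is $D$. Applying $S$ to the entries of $Z^{[n]}$ gives $(Z^{[n]})^{-1}$. Hence $\delta=S(\det D)$ and $S(\det A)=(\det G)^{-1}$, and so
$$(\operatorname{Ber}Z)^{-1}=S(\det A\cdot\delta)=S^2(\det D)\,S(\det A)=\det D\,(\det G)^{-1}.$$

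**The converse.** Let $A$ and $D$ be invertible. Regard $Z$ as an element of $\mathbf K^{1,1}\otimes K$. By (2), $Z*Z=0$. So $f\mapsto f*Z$ makes $\mathbf C=\bigoplus_j\mathbf K^{r+j,s+j}\otimes K$ a complex of left $K$-modules. The elements $u=Z^{[r]}\omega$ and $u'=\omega Z^{[s]}$ are cocycles, because
$$u*Z=Z^{[r+1]}\partial\omega=0,\qquad u'*Z=(\partial\omega)Z^{[s+1]}=0.$$

*Step 1: each of $[u]$, $[u']$ is a basis of the cohomology of $\mathbf C$.* Filter by weight; the filtration is finite in each degree. The leading part of the differential is $*\,A$. On $\mathbf K_0\otimes K$, the automorphism $f\mapsto fA^{[l]}$ carries $*\,\tau'$ to $*\,A$. By (5) and (F3), the cohomology of $*\,A$ on $\mathbf K\otimes K$ is $(\mathbf K_1*e)\otimes K$, whose part in $\mathbf C$ is $K\omega$. The leading part of $u$ is $(\det A)\omega$, a basis of this module. Hence $[u]$ is a basis of the cohomology of $\mathbf C$.

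For $u'$, count the letters from $V_0$ and $V_0^*$ instead, and use (5) in the opposite order. The cohomology of $\mathbf K_1$ is $\Bbbk o^*$, by (F3) for the transpose of $\bar R_o$. The leading part of $u'$ is $(\det D)\omega$, so the same argument applies. Thus $[u']=\kappa[u]$ for a unit $\kappa\in K$.

*Step 2: $\det H=\kappa\det A$.* Consider the algebra map $\beta:\Sigma^*\to\Sigma^*\otimes K$, $\beta(\xi)=\xi Z^{[l]}$. Let $I$ be the left ideal generated by $\beta(V_0^*)$. The map
$$(\Sigma_1^*\otimes K)\otimes\Sigma_0^*\to\Sigma^*\otimes K,\qquad f\otimes\xi\mapsto f*\beta(\xi),$$
is bijective, because its leading part $f\otimes\xi\mapsto f*(\xi A^{[l]})$ is. Hence $\Sigma^*\otimes K=(\Sigma_1^*\otimes K)\oplus I$.

For $\xi\in V_1^*$, the identity $LZ=H\pi$ gives $\beta(\xi)\equiv\xi H\pmod I$. Also $I*\beta(\xi)\subseteq I$, since letters of $V_1^*$ can be moved to the left in $\Sigma^*$. By induction on $l$, we get $\beta(\xi)\equiv\xi H^{[l]}\pmod I$ for all $\xi\in(\Sigma_1^l)^*$. In particular $\beta(o^*)\equiv(\det H)\,o^*$.

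Let $\psi:\mathbf K\otimes K\to\Lambda_0\otimes\Sigma_1^*\otimes K$ be the projection that kills $\Lambda\otimes I$ and all terms containing a letter of $V_1$. Its kernel is a left ideal containing $Z$, so $\psi$ kills coboundaries. We have $\psi(u)=(\det A)\omega$ and $\psi(u')=(\det H)\omega$, which proves Step 2.

So $\det H$ is invertible. By Lemma 3 and (F3), $H$ is invertible, and therefore so is $Z$. ∎
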